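# Kraichnan flow in a box: integrable and non-integrable chaos beyond two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chetrite, Delannoy and Gawędzki reduced the large deviations of the stretching exponents of the Kraichnan flow in a periodic square to the Lamé equation. They asked whether a three-dimensional periodic box hides a similar integrable structure. We show that some boxes do and that the cube does not. In every dimension we construct a family of anisotropic Kraichnan flows, with incompressible members, which contains the square when $d=2$. For this family we give closed formulae for all Lyapunov exponents and obtain the rate function of the top stretching exponent from one generalized Lamé equation. For a subfamily realized in rectangular boxes, the whole generator of the tangent process is completely integrable. In a cube of dimension $d\ge3$, complete integrability fails whenever the strain is neither isotropic nor diagonal. For $d=3$ and non-degenerate anisotropic strain, the angular operator on the sphere commutes, even locally, with no differential operators other than its own polynomials.

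## I. Introduction

In a smooth random flow, the decay of a passive scalar, the growth of a magnetic field and the clustering of tracers depend on the large deviations of the stretching exponents [2]. The Gaussian, white-in-time velocities of Kraichnan [1] provide one of the few settings where these can be calculated. If the strain is isotropic, the Lyapunov exponents are known in every dimension [3] and the rate function is quadratic [4].

A periodic box usually makes the strain anisotropic, which couples stretching to orientation. Chetrite, Delannoy and Gawędzki [5] solved the coupled problem in a square. They expressed the Lyapunov exponents by elliptic integrals and the rate function by the ground state energy of the Lamé operator, and they left the three-dimensional case open. Later exact results on continuous anisotropic matrix products concern $2\times2$ matrices [6, 7]. The closest work in three dimensions is that of Tourigny [8]. He found no tractable change of variables for the problem with cubic symmetry and computed the first terms of an expansion in the anisotropy. Exact exponents in higher dimensions are known for discrete products of Gaussian matrices [9], but these rely on a one-sided rotation invariance that matrices close to the identity lack.

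The present paper extends the solution of [5] to all dimensions and answers the question about the cube. The extension rests on the observation that, after a rescaling of the axes, the strain covariance in a square is built from a single positive matrix. In that form it makes sense for any $d$. The resulting flows have the Lyapunov spectrum (III.6), and the large deviations of their top exponent are given by Eqs. (III.9) and (III.10). The family includes the ensemble of [5] in a rectangular box at compressibility degree $\wp=1/d$, for which we exhibit a complete set of commuting operators. For the cube we prove that no such set exists outside the isotropic and diagonal cases.

Several tools are borrowed. The potential $1/(x\cdot Ax)$ on a sphere was found to be integrable by Braden [10]. Our commuting operators are transfer matrices of Sklyanin's type [11], and are a version of the Bethe subalgebra of Nazarov and Olshanski [12]. The obstruction to integrability is that of Ziglin [13] and Morales-Ruiz and Ramis [14], which Waters [15] applied to geodesics lying in symmetry planes.

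In Sect. II we relate the rate functions to a ground state problem on the manifold of flags. Sect. III is devoted to the solvable flows and Sect. IV to the cube. Sect. V summarizes the results and their limits.

## II. Tangent process of a homogeneous Kraichnan flow

### A. Generator and its symbol

Consider a homogeneous Kraichnan ensemble with an even spatial covariance $D^{ij}(r)$. As explained in Sect. III of [5], its **tangent process** has the law of the solution of the Itô equation

$$dW=S_tW\,dt,\qquad W_0=1,\qquad \big\langle (S_t)^i_{\ k}(S_{t'})^j_{\ l}\big\rangle=\delta(t-t')\,C^{ij}_{kl},$$

where $C^{ij}_{kl}=-\nabla_k\nabla_lD^{ij}(0)$. With $\partial_{ia}=\partial/\partial W_{ia}$ and summation over repeated indices, the generator is

$$\mathcal L=\tfrac12\,C^{ij}_{kl}\,W_{ka}W_{lb}\,\partial_{ia}\partial_{jb}.\tag{II.1}$$

It is a quadratic polynomial in the right-invariant vector fields $\mathcal E_{ij}=W_{ia}\partial_{ja}$, which obey $[\mathcal E_{ij},\mathcal E_{kl}]=\delta_{jk}\mathcal E_{il}-\delta_{il}\mathcal E_{kj}$. The **symbol** of a polynomial in the $\mathcal E_{ij}$ is its part of top degree, with $\mathcal E_{ij}$ replaced by commuting variables $M_{ij}$. The symbol of $\mathcal L$ is

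$$h(M)=\tfrac12\,C^{ij}_{kl}M_{ki}M_{lj}\ \ge0 .$$

We call the strain **non-degenerate** if $h(M)>0$ for all real traceless $M\neq0$. This is assumed in Sects. II and III.

We call $\mathcal L$ **completely integrable** if it commutes with $d(d+1)/2$ mutually commuting polynomials in the $\mathcal E_{ij}$ whose symbols are algebraically independent. This is the number required by Liouville's theorem on $gl(d)$. For $d=2$ it is reached by $\mathcal L$ and the two Casimir operators.

### B. Multiplicative large deviations

The arguments of this subsection are of a standard kind; compare [16, 17]. Let $e^{\rho_1}\ge\dots\ge e^{\rho_d}$ be the singular values of $W$. Define $\eta(W)$ by $W=O'\,\mathrm{diag}[e^{\eta_i}]\,N$, with $O'$ orthogonal and $N$ upper unitriangular. The two kinds of **stretching exponents** in [5] are $\rho_t=\rho(W_t)$ and $\eta_t=\eta(W_tO)$, where the orthogonal matrix $O$ is independent of $W_t$.

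For $\nu\in\mathbb R^d$, the generator preserves the functions $e^{\nu\cdot\eta}g$, where $g$ depends only on the flag spanned by the columns of $O'$. It acts on $g$ as an elliptic operator $\mathcal L_\nu$ on the compact connected manifold of flags. This operator has a unique positive eigenfunction up to scale. Its eigenvalue $\Lambda(\nu)$ is simple, and hence analytic in $\nu$.

All moments of $\|W_t^{\pm1}\|$ grow at most exponentially. Itô's formula, applied to the positive eigenfunction, therefore gives

$$\big\langle e^{\nu\cdot\eta(W_tO)}\big\rangle\asymp e^{t\Lambda(\nu)}\tag{II.2}$$

uniformly in $t$ and $O$. By the Gärtner–Ellis theorem [18], $\eta_t/t$ satisfies the large deviation principle with rate function

$$H(x)=\sup_\nu\,[\nu\cdot x-\Lambda(\nu)],\tag{II.3}$$

and the vector of Lyapunov exponents is $\lambda=\nabla\Lambda(0)$. These exponents are distinct, because the law of $W_t$ modulo scalars has a density [19].

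To pass to $\rho_t$, put $\boldsymbol\delta_i=\frac{d+1}2-i$ and $\varphi_\nu(W)=\int_{O(d)}e^{\nu\cdot\eta(WO)}dO$. We use two results of Harish-Chandra [20, Prop. 7.15]:

- $\varphi_\nu$ is a symmetric function of the components of $\nu+\boldsymbol\delta$;
- $\varphi_{-\boldsymbol\delta}\le C(1+|\rho|)^Ce^{-\boldsymbol\delta\cdot\rho}$ for a constant $C$.

By the first result and (II.2), $\Lambda$ is also symmetric in $\nu+\boldsymbol\delta$.

Suppose that $\nu+\boldsymbol\delta$ is ordered, that is, non-increasing. The partial sums of $\eta(WO)$ do not exceed those of $\rho(W)$, and the total sums agree. Moreover $|\eta(WO)-\rho(W)|$ is uniformly bounded on a set of matrices $O$ of fixed positive measure. Hence

$$c\,e^{\nu\cdot\rho}\le\varphi_\nu\le C(1+|\rho|)^Ce^{\nu\cdot\rho},\qquad\text{so that}\qquad \lim_{t\to\infty}\tfrac1t\ln\langle e^{\nu\cdot\rho_t}\rangle=\Lambda(\nu).\tag{II.4}$$

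For ordered $x$, the rearrangement inequality restricts the supremum (II.3) to such $\nu$. Chebyshev's inequality then gives the large deviation upper bound for $\rho_t/t$.

A strictly ordered $x$ in the relative interior of $\{H<\infty\}$ equals $\nabla\Lambda(\nu)$ for some $\nu$. Symmetry and convexity force $\nu+\boldsymbol\delta$ to be strictly ordered. Thus (II.4) holds near $\nu$, and exponential tilting gives the lower bound at $x$. Such points exist near $\lambda$, and convexity extends the bound along segments to every ordered $x$. We have obtained:

**Result 1.** *Both $\eta_t/t$ and $\rho_t/t$ satisfy the large deviation principle with rate function (II.3), restricted in the second case to ordered arguments. The function $H(x)+\boldsymbol\delta\cdot x$ is symmetric under permutations.*

For $d=2$ this symmetry is the fluctuation relation found in [5].

Write $L_k(s)=\Lambda(s,\dots,s,0,\dots,0)$, with $k$ entries equal to $s$. Then $\lambda_1+\dots+\lambda_k=L_k'(0)$. The Legendre transform of $L_k$ is the rate function of $(\eta_1+\dots+\eta_k)/t$. Since (II.4) applies for $s\ge-1$, it is also the rate function of $(\rho_1+\dots+\rho_k)/t$ at all arguments $x\ge L_k'(-1)$.

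## III. Solvable anisotropic flows in $d$ dimensions

### A. The ensemble

Let $A=\mathrm{diag}[a_1,\dots,a_d]$ be positive. We consider the non-degenerate strains with covariance

$$C^{ij}_{kl}=\delta^{ij}A_{kl}+\epsilon\,\big(\delta^i_kA_{jl}+\delta^j_lA_{ik}+\delta^i_lA_{jk}+\delta^j_kA_{il}\big)+\beta_0\,\big(\delta^i_k\delta^j_l+\delta^i_l\delta^j_k\big).\tag{III.1}$$

Equivalently,

$$C^{ij}_{kl}p_ip_jx_kx_l=|p|^2\,x\cdot Ax+4\epsilon\,(x\cdot p)(x\cdot Ap)+2\beta_0\,(x\cdot p)^2 .$$

A linear change of coordinates conjugates $W_t$ and does not affect $\Lambda$. Three cases are of particular interest.

**(i) Rectangular box with $\wp=1/d$.** At this compressibility degree the ensemble of [5] has $D^{ij}(r)=(1-\frac1d)\,\delta^{ij}\sum_{\mathbf k}\hat d(|\mathbf k|)e^{i\mathbf k\cdot r}$. Let $\mathbf k$ run over the dual lattice of a rectangular box. We obtain (III.1) with

$$\epsilon=\beta_0=0,\qquad a_i=(1-\tfrac1d)\sum_{\mathbf k}k_i^2\,\hat d(|\mathbf k|).$$

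For unequal sides the $a_i$ are generically distinct.

**(ii) Incompressible flows.** The contraction $C^{ij}_{il}$ vanishes for

$$\epsilon=-\frac1{d+2},\qquad\beta_0=\frac{\operatorname{tr}A}{(d+1)(d+2)}.\tag{III.2}$$

For all $A$ in a neighborhood of the identity, this tensor comes from finitely many divergence-free Fourier modes in any given periodic box. Indeed, a mode with wave vector $\mathbf k$ and polarization $v\perp\mathbf k$ contributes the form $(v\cdot p)^2(\mathbf k\cdot x)^2$. These forms span the irreducible $GL(d)$-module of traceless tensors. Their rotation average, which is proportional to the tensor with $A=1$, is therefore interior to the convex cone that they generate. Restricting $\mathbf k$ to a lattice changes neither the closure of this cone nor its interior.

**(iii) The square.** Take $d=2$ and $\epsilon=-\frac14$, and substitute $x\to A^{-1/4}x$, $p\to A^{1/4}p$. The form becomes

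$$\sqrt{a_1a_2}\,(x_1^2p_2^2+x_2^2p_1^2)+2\beta_0(x_1^2p_1^2+x_2^2p_2^2)+(4\beta_0-a_1-a_2)\,x_1p_1x_2p_2 .$$

This is the tensor of [5], recalled in Eq. (IV.1) below, when $\sqrt{a_{1,2}}=\sqrt{\alpha+\gamma}\pm\sqrt\alpha$ and $\beta_0=\alpha+\beta+\frac12\gamma$. The restriction $\alpha\ge0$ costs nothing in two dimensions [5].

### B. Generator on $k$-frames

Let $X$ be the $d\times k$ matrix formed by the first $k$ columns of $W$. Then $L_k(s)$ is the principal eigenvalue of $\mathcal L$ on functions with $f(Xg)=|\det g|^sf(X)$ for $g\in GL(k)$.

Such functions satisfy $X_{ia}\partial_{ib}f=s\,\delta_{ab}f$. Differentiating this identity gives

$$X_{ia}\partial_{ia}\partial_{jb}f=(ks-1)\,\partial_{jb}f,\qquad X_{ib}\partial_{ia}\partial_{jb}f=(s-k)\,\partial_{ja}f .$$

The two coefficients add up to $(k+1)(s-1)$. Substitution of (III.1) into (II.1) therefore yields

$$\mathcal L=\tfrac12\mathcal K+\epsilon(k+1)(s-1)\,\mathcal V+\tfrac12\beta_0\,k(k+1)\,s(s-1),\tag{III.3}$$

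where, with $G=X^TAX$,

$$\mathcal V=(AX)_{ia}\partial_{ia}=\sum_ia_i\mathcal E_{ii},\qquad \mathcal K=G_{ab}\,\partial_{ia}\partial_{ib}=\sum_{i,j}a_i\mathcal E_{ij}^2-\mathcal V.\tag{III.4}$$

The case $k=d-1$ reduces to $k=1$. There $f$ is a function of the vector $y$ of cofactors of $X$, homogeneous of degree $s$, and $\mathcal E_{ij}$ acts as $s\delta_{ij}-y_j\partial/\partial y_i$. Put $y=A^{1/2}x$ and $\mathcal V'=Ax\cdot\nabla$. Then

$$\mathcal K=(x\cdot Ax)\Delta-2(s-1)\mathcal V'+s(s-1)\operatorname{tr}A,\qquad \mathcal V=s\operatorname{tr}A-\mathcal V'.$$

Consequently $L_{d-1}$ is the function $L_1$ for the parameters

$$\epsilon^*=-\tfrac12(1+\epsilon d),\qquad\beta_0^*=\tfrac12\big[(1+2\epsilon d)\operatorname{tr}A+d(d-1)\beta_0\big].\tag{III.5}$$

The incompressible values (III.2) are fixed by this map, so that $L_{d-1}=L_1$ in that case.

### C. Lyapunov exponents

For $s=0$, the operator (III.3) generates the motion of the $k$-plane $F$ spanned by $X$. Put $q=\det G$ and $n=\det X^TX$. Let $A_F=(X^TX)^{-1}G$ be the compression of $A$ to $F$, so that $\det A_F=q/n$. We have

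$$\partial_{ia}G_{ab}=(k+1)(AX)_{ib},\qquad G_{ab}\,\partial_{ia}\ln q=2(AX)_{ib}.$$

Take the weight $w=(q/n)^{-b}\phi(X^TX)$, where $\phi\ge0$ is smooth and compactly supported in the positive definite matrices. The gradient of any function of $X^TX$ has the form $XY$ with a $k\times k$ matrix $Y$. Its contraction with $G_{ab}\partial_{ib}f$ vanishes when $s=0$. Hence

$$\partial_{ia}\big(w\,G_{ab}\,\partial_{ib}f\big)=w\,\big[\mathcal Kf+(k+1-2b)\mathcal Vf\big].$$

The right hand side equals $2w\mathcal Lf$ for $b=b_k\equiv\frac12(k+1)(1+2\epsilon)$. Integration over $X$ shows that the stationary measure on the Grassmannian is proportional to $(\det A_F)^{-b_k}dF$, where $dF$ is the rotation-invariant measure.

By first order perturbation theory, $L_k'(0)$ is the stationary mean of $\partial_s\big(n^{-s/2}\mathcal L\,n^{s/2}\big)$ at $s=0$. From $\partial_{ib}\ln n=2\big(X(X^TX)^{-1}\big)_{ib}$ one finds

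$$\mathcal K\ln n=2(d-k-1)\operatorname{tr}A_F,\qquad\mathcal V\ln n=2\operatorname{tr}A_F .$$

Inserting these into (III.3) gives the whole spectrum.

**Result 2.** *For the covariance (III.1) and $1\le k\le d$, with $b_k=\frac12(k+1)(1+2\epsilon)$ and integration over $k$-planes,*

$$\lambda_1+\dots+\lambda_k=\Big(\frac d2-b_k\Big)\frac{\int\operatorname{tr}A_F\,(\det A_F)^{-b_k}\,dF}{\int(\det A_F)^{-b_k}\,dF}-\frac{k(k+1)}2\,\beta_0 .\tag{III.6}$$

In case (iii), Landen's transformation turns this into the formula of [5]. For the three-dimensional box of case (i), one has $b_1=1$, $b_2=\frac32$, $b_3=2$. Writing the spherical mean of $1/(x\cdot Ax)$ as a Gaussian integral, we get

$$\lambda_1=-\lambda_2=\bigg[\int_0^\infty\frac{dz}{\sqrt{z(z+a_1)(z+a_2)(z+a_3)}}\bigg]^{-1},\qquad\lambda_3=-\tfrac12\operatorname{tr}A .$$

For the three-dimensional incompressible flow, $L_2=L_1$ implies $\lambda_2=0$, and

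$$\lambda_1=-\lambda_3=\frac9{10}\,\frac{\int_{S^2}(x\cdot Ax)^{2/5}}{\int_{S^2}(x\cdot Ax)^{-3/5}}-\frac{\operatorname{tr}A}{20}.$$

### D. Large deviations and the generalized Lamé equation

For the rest of Sect. III let $a_1>\dots>a_d$. Take $k=1$, $q=x\cdot Ax$ and $f=|x|^sg(x/|x|)$, and set

$$m=4\epsilon(s-1),\qquad\kappa=s(s+d-2+m),\qquad E=2L_1(s)-2\beta_0s(s-1).\tag{III.7}$$

The eigenvalue equation for (III.3) becomes the following equation on the unit sphere:

$$q^{-m/2}\operatorname{div}\big(q^{m/2}\nabla g\big)+\kappa g=\frac Eq\,g,\qquad g>0.\tag{III.8}$$

Put $e_i=1/a_i$ and $\Pi(z)=\prod_i(z-e_i)$. Define sphero-conal coordinates $u_j\in[e_j,e_{j+1}]$ by

$$U(z)\equiv\Pi(z)\sum_i\frac{x_i^2}{z-e_i}=\prod_{j=1}^{d-1}(z-u_j).$$

Then $q=-U(0)/\Pi(0)$, which is proportional to $\prod_ju_j$. The metric of the sphere is $-\sum_jU'(u_j)\,du_j^2/(4\Pi(u_j))$. The first term of (III.8) is therefore $-\sum_j\mathcal D_{u_j}g/(u_jU'(u_j))$, where

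$$\mathcal D_z=4z\,\Pi(z)\Big[\partial_z^2+\Big(\frac m{2z}+\sum_i\frac1{2(z-e_i)}\Big)\partial_z\Big].$$

This leads to the **generalized Lamé equation**

$$\mathcal D_z\psi=B(z)\,\psi,\qquad B(z)=\kappa z^{d-1}+c_{d-2}z^{d-2}+\dots+c_0 .\tag{III.9}$$

Call $B$ **admissible** if (III.9) has a solution that is analytic and positive on $[e_1,e_d]$.

Given such a solution, put $g=\prod_j\psi(u_j)$. This function is analytic on the whole sphere, because $2\pi i\ln g=\oint\ln\psi\;U'/U\,dz$ and the coefficients of $U$ are polynomials in $x$. The residue theorem gives

$$\sum_j\frac{B(u_j)}{u_jU'(u_j)}=\kappa-\frac{B(0)}{U(0)} .$$

Hence $g$ solves (III.8) with $E=-B(0)/\Pi(0)$. The positive solution $g$ is unique up to scale, and $B(u_1)=\mathcal D_{u_1}g/g$. There is thus at most one admissible $B$.

Existence is an instance of Klein's oscillation theorem, and we prove it directly. On $[e_j,e_{j+1}]$, let $\varsigma_j$ be the sign of $\Pi$ and introduce the variable $y=\int dz/(2\sqrt{|\Pi|})$, whose range is finite. Equation (III.9) says that $\psi$ is annihilated by the regular Sturm–Liouville operator

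$$-z^{-m/2}\partial_y\,z^{m/2}\partial_y+\varsigma_jB(z)/z .$$

The exponents of (III.9) at each $e_i$ are $0$ and $\frac12$. Analyticity in $z$ is therefore equivalent to the Neumann condition in $y$. Neumann solutions on adjacent intervals join analytically after rescaling. It follows that $B$ is admissible exactly when the lowest Neumann eigenvalues $w_1(B),\dots,w_{d-1}(B)$ all vanish.

Fix $m$, and let $J$ be the set of real $\kappa$ for which an admissible $B$ exists.

- $J$ contains $0$, with $B=0$ and $\psi=1$.
- $J$ is open. The derivative of $w_j$ in a direction $\dot B$ is $\varsigma_j$ times the integral of $\dot B$ against a positive weight on the $j$-th interval. If all these derivatives vanish, $\dot B$ has $d-1$ distinct zeros. For $\deg\dot B\le d-2$ this forces $\dot B=0$, so the implicit function theorem applies.
- $J$ is closed. If $\kappa_n\to\kappa$, the normalized positive solutions $g_n$ of (III.8) converge in $C^2$ to a positive function. The polynomials $B_n(u_1)=\mathcal D_{u_1}g_n/g_n$ then converge, and the $w_j$ are continuous.

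Thus $J=\mathbb R$, and we arrive at:

**Result 3.** *For every real $s$, with $m$ and $\kappa$ given by (III.7), Eq. (III.9) has exactly one admissible polynomial $B_s$, and*

$$L_1(s)=\beta_0\,s(s-1)-\frac{B_s(0)}{2\,\Pi(0)} .\tag{III.10}$$

*The rate function of $\eta_1/t$ is $\sup_s[sx-L_1(s)]$. So is that of $\rho_1/t$ for $x\ge L_1'(-1)$. The substitution (III.5) gives the corresponding result for the sum of the first $d-1$ exponents.*

These large deviations are non-Gaussian when $d\ge3$ and $-\frac14<\epsilon\le0$, which covers cases (i) and (ii). In this range $\kappa(s)$ has two distinct real roots, at which $g=1$ and $E=0$. If $L_1$ were a polynomial of degree at most two, $E/\kappa$ would be constant. Integrating (III.8) against $q^{m/2}$ shows that at each root

$$E/\kappa\ \longrightarrow\ r(m)\equiv\textstyle\int q^{m/2}\big/\int q^{m/2-1}.$$

The function $r$ is strictly increasing, so $m$ would be the same at both roots. This forces $\epsilon=0$. But then $E=r(0)\kappa$ is the Rayleigh quotient of the constant function. That function would have to solve (III.8), which it does not for $\kappa\ne0$.

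### E. Commuting operators

We now take $\epsilon=0$ and consider the generator on the whole group, which governs the joint rate function (II.3). It equals $\frac12\mathcal K$ plus a Casimir operator.

Let $T(u)$ be the matrix with entries $(u-\frac12)\delta_{ij}+\mathcal E_{ij}$. The commutation relations are equivalent to

$$R_{12}(u-v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R_{12}(u-v),\tag{III.11}$$

where $R(u)=1-\mathsf P/u$ and $\mathsf P$ exchanges the factors. We use the standard fusion procedure [21]. The antisymmetrized product $T_1(u+\frac{k-1}2)\cdots T_k(u-\frac{k-1}2)$ defines a matrix $T^{(k)}(u)$ on $\wedge^k\mathbb C^d$. Any pair $T^{(k)},T^{(l)}$ obeys (III.11) with a rational matrix $R(u)$ on $\wedge^k\otimes\wedge^l$. This matrix commutes with $GL(d)$. For our symmetric choice of shifts it satisfies $R(u)R(-u)=c(u)$, a non-zero scalar function.

With $I,J$ running over $k$-element subsets and $a_I=\prod_{i\in I}a_i$, define

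$$\tau_k(u)=\sum_{I,J}a_I\,T^{(k)}_{IJ}(u)\,T^{(k)}_{IJ}(-u).$$

By (III.4), $\tau_1(u)=\mathcal K+(\frac14-u^2)\operatorname{tr}A$.

To see that these operators commute, take two copies $1,\bar1$ of $\wedge^k$ and two copies $2,\bar2$ of $\wedge^l$. Let $\omega=\sum\mathbf e_I\otimes\mathbf e_I\otimes\mathbf e_J\otimes\mathbf e_J$, and let $\omega_A$ be its image under $A^{1/2}\in GL(d)$. Then

$$\tau_k(u)\tau_l(v)=\langle\omega_A|\,T_1(u)T_{\bar1}(-u)\,T_2(v)T_{\bar2}(-v)\,|\omega\rangle .$$

By (III.11), conjugation with

$$\mathcal R=R_{1\bar2}(u+v)\,R_{12}(u-v)\,R_{\bar1\bar2}(v-u)\,R_{\bar12}(-u-v)$$

moves $T_2T_{\bar2}$ to the left of $T_1T_{\bar1}$. It suffices to show that $\mathcal R$ and $\mathcal R^T$ act by the same non-zero scalar on $O(d)$-invariant vectors. Indeed, $\omega$ is such a vector, and $\mathcal R^T$ commutes with $A^{1/2}$.

By Weyl's theorem, the invariant vectors are spanned by complete contractions. A contraction is fixed up to sign by the numbers of lines joining the four spaces. It has as many lines $12$ as $\bar1\bar2$, and as many $1\bar2$ as $\bar12$. Every invariant vector is therefore unchanged when barred and unbarred spaces are exchanged. This has two consequences.

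- $R_{\bar12}$ and $R_{1\bar2}$ agree on invariant vectors.
- The $O(d)$-equivariant endomorphisms $Y$ of $\wedge^k\otimes\wedge^l$ are all symmetric matrices, so they commute. Hence $R_{12}(w)R_{\bar1\bar2}(-w)$, which acts as $Y\mapsto R(w)YR(-w)^T$, is the scalar $c(w)$ on invariant vectors.

Both $\mathcal R$ and $\mathcal R^T$ thus act as $c(u-v)c(u+v)$, and $[\tau_k(u),\tau_l(v)]=0$.

It remains to check independence. By the Cauchy–Binet formula, the symbol of the coefficient of $u^{2k-2j}$ in $\tau_k$ is the corresponding coefficient of $\operatorname{tr}\wedge^k\big[(M^T-u)A(M+u)\big]$. For $M=A^{-1}Y$ with $Y$ symmetric, the bracket equals $Q-u^2A$, where $Q=YA^{-1}Y$ takes all positive definite values. We must therefore show that the map from symmetric matrices $Q$ to polynomials $\det(w+Q-zA)$ in $(w,z)$ has an injective differential somewhere.

Take $Q_{ii}=a_i^2$ and all off-diagonal entries equal to a small $\theta\neq0$, and put $\ell_i=w+a_i^2-za_i$. The derivatives with respect to $Q_{ii}$ and $Q_{ij}$ are

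$$\prod_{r\ne i}\ell_r+O(\theta)\qquad\text{and}\qquad-2\theta\prod_{r\ne i,j}\ell_r+O(\theta^2).$$

The lines $\ell_i=0$ meet pairwise, and no three are concurrent. Evaluating a linear relation among the displayed products first at the intersection points, and then on the lines, shows that it is trivial. We conclude:

**Result 4.** *For $\epsilon=0$ and distinct $a_i$, the generator is completely integrable. The commuting operators are the coefficients of $u^{2k-2j}$ in $\tau_k(u)$, for $1\le j\le k\le d$.*

They act on the manifold of flags and commute with $\mathcal L_\nu$ for every $\nu$.

## IV. Kraichnan flow in a periodic cube

### A. Variational equation along a mirror

In a cube the strain covariance is [5]

$$C^{ij}_{kl}=2\alpha\,\delta^{ij}_{kl}+\beta\,(\delta^i_k\delta^j_l+\delta^i_l\delta^j_k)+\gamma\,\delta^{ij}\delta_{kl},\tag{IV.1}$$

where $\delta^{ij}_{kl}$ is $1$ if all four indices agree and $0$ otherwise. Positivity requires $\gamma\ge|\beta|$ and $2\alpha+\beta+\gamma\ge0$. The strain is isotropic for $\alpha=0$ and diagonal for $\gamma=0$, and both cases are elementary. We exclude them and normalize $\gamma=1$. Thus

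$$\alpha\ge-1,\qquad\alpha\ne0 .$$

The value $\alpha=-1$ occurs only for the degenerate strain with $\beta=1$.

Let $\mathcal L^{(s)}$ be the operator on the sphere obtained by applying $\mathcal L$ to functions of one vector $x$, homogeneous of degree $s$. Its principal symbol is the restriction of $h$ to $M=xp^T$ with $x\cdot p=0$:

$$2h=|x|^2|p|^2+2\alpha\sum_ix_i^2p_i^2 .\tag{IV.2}$$

The operator studied in [8], with its modulus $k$, has this symbol with $\alpha=-dk^2/2$.

For $d=3$, use the projective chart $x=\big(\frac{1+\xi}{\sqrt2},\frac{1-\xi}{\sqrt2},z\big)$ with momenta $p_\xi,p_z$, and put $p_0=-zp_z-\xi p_\xi$. Then

$$2h=(1+z^2+\xi^2)(p_0^2+p_\xi^2+p_z^2)+\alpha\big[3z^2p_z^2+(p_\xi+\xi p_0)^2\big].$$

Up to terms of fourth order in $(\xi,p_\xi)$, this is

$$Pp_z^2+(1+\alpha+z^2)\,p_\xi^2+2(1+z^2-\alpha)\,zp_z\,\xi p_\xi+\big(1+(1+\alpha)z^2\big)p_z^2\,\xi^2,$$

where $P(z)=(1+z^2)^2+3\alpha z^2$.

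The mirror $x_1=x_2$ carries the complex trajectory $\Gamma=\{\xi=p_\xi=0,\ Pp_z^2=1\}$, on which $\dot z=P^{1/2}$. Linearize Hamilton's equations in $(\xi,p_\xi)$ and set $\xi=P^{1/4}X$, $p_\xi=P^{-1/4}Y$. We obtain the **normal variational equation**

$$P(z)\frac d{dz}\binom XY=\begin{pmatrix}-\frac52\alpha z&1+\alpha+z^2\\[2pt]-1-(1+\alpha)z^2&\frac52\alpha z\end{pmatrix}\binom XY .\tag{IV.3}$$

This system is traceless and regular at infinity. Its poles are the four simple roots $z_j$ of $P$. At a root, the determinant of the matrix is $-\frac34\alpha z^2(4+11\alpha)$, and $P'^2=12\alpha z^2(4+3\alpha)$. Each residue therefore has eigenvalues $\pm\mu$, where

$$16\mu^2=\frac{4+11\alpha}{4+3\alpha}<\frac{11}3,\qquad16\mu^2\ne1 .\tag{IV.4}$$

### B. Monodromy

A subgroup of $SL(2,\mathbb C)$ that is not Zariski dense preserves a line, preserves a pair of lines, or is finite [22]. We exclude each possibility for the monodromy group of (IV.3).

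**Invariant line.** A solution spanning such a line has the form $\Phi(z)\prod_j(z-z_j)^{r_j}$, with $r_j=\pm\mu$ and $\Phi$ entire. Regularity at infinity makes $\Phi$ a polynomial of degree $-\sum r_j\in\{0,\pm2\mu,\pm4\mu\}$. By (IV.4) this number is not a positive integer. So $\Phi$ is a constant eigenvector of the matrix in (IV.3) for all $z$. The term linear in $z$ forces $\Phi$ to lie on a coordinate axis, and the off-diagonal entries rule out both axes.

**Invariant pair of lines.** An element that exchanges two lines has zero trace. The monodromy around each pole has trace $2\cos2\pi\mu$, which is non-zero by (IV.4). All generators would thus preserve both lines, and we are back in the previous case.

**Finite group.** We exhibit an element of infinite order. Consider a real traceless $2\times2$ system whose off-diagonal coefficients are both non-negative and not identically zero. Its transfer matrix has positive entries and determinant $1$. The product of its diagonal entries then exceeds $1$, so its trace exceeds $2$.

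For $\alpha>0$, follow the circle $z=e^{i\phi}$ and put $U=z^{1/2}X+z^{-1/2}Y$, $V=i(z^{-1/2}Y-z^{1/2}X)$. Since $P=z^2(4\cos^2\phi+3\alpha)$, Eq. (IV.3) becomes

$$(4\cos^2\phi+3\alpha)\frac d{d\phi}\binom UV=\begin{pmatrix}-\sin2\phi&2\alpha\\4\cos^2\phi&\sin2\phi\end{pmatrix}\binom UV .$$

For $-1\le\alpha<0$, follow the axis $z=iy$, closed through infinity. On it $P=(1-y^2)^2-3\alpha y^2>0$. Put

$$U=\frac{X+iyY}{\sqrt{1+y^2}},\qquad V=\frac{iY-yX}{\sqrt{1+y^2}} .$$

The system for $(U,V)$ is real and traceless, with coefficients $O(y^{-2})$ at infinity. Its off-diagonal coefficients are

$$\frac{(2+\alpha)(1-y^2)^2-6\alpha y^2}{(1+y^2)P}\qquad\text{and}\qquad\frac{-4\alpha y^2}{(1+y^2)P}.$$

In both cases the sign condition holds, and the frame $(U,V)$ changes sign around the loop. The monodromy of the loop therefore has trace less than $-2$ and infinite order.

We infer that the monodromy group of (IV.3) is Zariski dense in $SL(2,\mathbb C)$. The same holds for the monodromy of $(\xi,p_\xi)$ along $\Gamma$, which agrees up to signs with a subgroup of index at most two.

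### C. Absence of complete integrability

We use the theorem of Morales-Ruiz and Ramis [14] in the form given by Ayoul and Zung [23]. Suppose that a holomorphic vector field on an $n$-dimensional manifold is one of $r$ commuting meromorphic fields, and that these have $n-r$ common meromorphic integrals. Suppose that the fields are generically independent, and likewise the integrals. Then, along any non-stationary solution, the differential Galois group of the variational equation has an abelian identity component. Recall that this group contains the Zariski closure of the monodromy group.

Let $d\ge3$. The symbol $h$ generates on complex matrices the Euler equation

$$\dot M=[\Omega,M],\qquad\Omega=M^T+2\alpha\operatorname{diag}M .$$

If $\mathcal L$ were completely integrable, this equation would have $N=d(d+1)/2$ independent polynomial integrals in involution. The Poisson tensor has generic corank $d$. The Hamiltonian fields of the integrals would therefore span $N-d=d^2-N$ dimensions, and the theorem would apply.

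However, the non-zero matrices $xp^T$ with $x,p\in\mathbb C^3$ and $x\cdot p=0$ form an invariant submanifold carrying the flow of (IV.2). The normal variational equation along $\Gamma$ is thus a subquotient of the full one. By Sect. IV.B, the identity component of the Galois group is not abelian. This is a contradiction.

The same argument applies to the principal symbol of $\mathcal L_\nu$. A covector on the complex manifold of flags is a pair $(F,M)$ with $MF_j\subset F_{j-1}$. The Hamiltonian flow moves $M$ by the Euler equation and $F$ by $\Omega$. The trajectory $\Gamma$ lifts one-to-one by taking

$$F_1=\mathbb Cx,\qquad F_2=\mathrm{span}(\mathbf e_1+\mathbf e_2,\mathbf e_3),\qquad F_j=\mathrm{span}(\mathbf e_1,\dots,\mathbf e_j)\quad(j\ge3),$$

because $\Omega$ preserves $F_2,F_3,\dots$ along $\Gamma$. The lift lies in the invariant submanifold $\{\operatorname{im}M=F_1\}$, which fibers over the nilpotent matrices of rank one. The normal variational equation is again a subquotient. Hence:

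**Result 5.** *In a cube of dimension $d\ge3$ with $\alpha\gamma\ne0$, the generator is not completely integrable. Nor does any $\mathcal L_\nu$ belong to a family of $d(d-1)/2$ commuting differential operators on the manifold of flags with rational coefficients and independent principal symbols.*

### D. Local commuting operators in three dimensions

Result 5 leaves room for integrals with transcendental coefficients. For the operator $\mathcal L^{(s)}$ in three dimensions we can exclude these too.

Let $d=3$ and $\alpha>-1$. The numbers $x_ip_i$ add up to zero, and their moduli add up to at most $|x||p|$. Hence $\sum x_i^2p_i^2\le\frac12|x|^2|p|^2$, and (IV.2) defines an analytic Riemannian metric on $S^2$.

The principal symbol of an operator commuting with $\mathcal L^{(s)}$ is a **Killing tensor**: a homogeneous polynomial $I$ in the momenta with $\{h,I\}=0$. For each degree, this equation is equivalent to a closed linear first order system for a finite jet of $I$. The coefficients of that system are polynomial in the metric, its inverse and its derivatives [24]. Smooth local Killing tensors are therefore analytic. They continue along every real or complex path on which the metric is analytic and non-degenerate. Since $S^2$ is simply connected, each germ extends to the whole real sphere.

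Fix the degree. Let $\Sigma=\{z=0,\ 2h=1\}$ be the transversal to $\Gamma$ at $p_z=1$, with coordinates $(\xi,p_\xi)$. Suppose that some Killing tensor is non-constant on $\Sigma$. Let $j\ge1$ be the lowest order at which a non-constant Taylor term occurs among the tensors of this degree. Their terms of order $j$ form a non-zero space $\mathcal W$ of binary forms.

Loops in $\Gamma$ can be chosen to avoid the points $z^2=-1-\alpha$, where the metric degenerates but (IV.3) is regular. Continuation along such a loop sends a Killing tensor to another one. On $\Sigma$ the two differ by composition with the holonomy of the flow, whose linear part is the monodromy of $(\xi,p_\xi)$. Hence $\mathcal W$ is invariant under the monodromy group and, by Sect. IV.B, under $SL(2,\mathbb C)$. It thus contains every binary form of degree $j$. In particular there are Killing tensors whose restrictions to $\Sigma$ are

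$$I_1=c_1+\xi^j+\dots,\qquad I_2=c_2+p_\xi^j+\dots$$

The point $0$ is isolated in its fiber under the holomorphic map $(I_1,I_2)$. The nearby fibers are therefore finite and of bounded cardinality. The real Poincaré map of the closed geodesic $x_1=x_2$ preserves $I_1$ and $I_2$, because these are globally defined. It permutes each small fiber, so one of its powers is the identity.

All nearby geodesics are then closed. By the first variation of length they have a common period. The geodesic flow at that time is the identity on an open set of unit covectors, and hence everywhere by analyticity.

By the theorem of Gromoll and Grove [25], if all geodesics of a metric on $S^2$ are closed, then they are simple and have the same length. But the mirrors $x_3=0$ and $x_1=x_2$ are simple closed geodesics of lengths

$$\int_0^{2\pi}\frac{d\phi}{\sqrt{1+4\alpha\sin^2\phi\cos^2\phi}}\qquad\text{and}\qquad\int_0^{2\pi}\frac{d\phi}{\sqrt{1+3\alpha\sin^2\phi\cos^2\phi}},$$

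which differ for $\alpha\ne0$. This contradiction shows that every Killing tensor is constant on $\Sigma$, and hence on an open part of the level $2h=1$. By analyticity and homogeneity it is a constant multiple of an integer power of $h$. Subtracting the corresponding multiple of a power of $\mathcal L^{(s)}$ lowers the order of the commuting operator. Induction gives:

**Result 6.** *Let $d=3$, $\gamma>0$, $\alpha>-\gamma$ and $\alpha\ne0$. For any $s$, a differential operator with smooth coefficients on a connected open subset of $S^2$ that commutes with $\mathcal L^{(s)}$ is a polynomial in $\mathcal L^{(s)}$.*

In particular, no local coordinates separate the variables as in Sect. III.D, since that would produce a second quadratic Killing tensor.

## V. Conclusions

The solution of the Kraichnan flow in a square extends to every dimension through the covariances (III.1). For these flows, which include incompressible ones, all Lyapunov exponents are explicit. The rate function of the top stretching exponent follows from one ordinary differential equation, with no expansion in the anisotropy. For $\epsilon=0$, and in particular in a generic rectangular box with $\wp=1/d$, the full generator is completely integrable.

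Cubic symmetry does not lead to such an extension. For $d\ge3$, any cubic anisotropy with non-diagonal strain destroys complete integrability. This answers the question of [5] in the negative for the cube.

Some problems remain open. We have not decided whether the full generator of the incompressible flows (III.2) is completely integrable for $d\ge3$. For $\epsilon=0$, we have not reduced the joint rate function of all exponents to equations in one variable. Finally, Results 5 and 6 concern commuting operators, and do not forbid closed formulae for individual quantities in the cube, such as the growth rates of even moments.
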